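\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Moving Hamiltonians and the lower tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the variance proxy $Df=\sum_k(f-\inf_kf)^2$, which is known to
give a Gaussian upper tail for a function of independent variables, also gives
a Gaussian lower tail. If $Df\le v$, then $\Pr\{Ef-f\ge t\}\le\e^{-t^2/(4v)}$,
and the constant $4$ is optimal. We obtain the optimal constants as well for
measures with large atoms and for weakly self-bounding functions with
unrestricted increments. Finally, we dispense with the uniform bound on $Df$
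and prove $\|f-Ef\|_q\le C\sqrt q\,\|\sqrt{Df}\|_q$ for all $q\ge1$.
\end{abstract}

\section{Introduction}

A function of many independent variables stays close to its mean if it is not
very sensitive to the individual variables. One attraction of the entropy
method, developed by Ledoux \cite{Ledoux1996} and by Boucheron, Lugosi and
Massart \cite{BLM2003,BLM2013}, is that sensitivity need only be measured in
one direction. Let $\inf_kf$ be the infimum of $f$ over its $k$th argument and
let
\[
Df=\sum_k\Bigl(f-\inf_kf\Bigr)^2
\]
be the worst-case variance proxy. Maurer \cite{Maurer2006,Maurer2012} showed
that $Df\le v$ implies $\Pr\{f-Ef>t\}\le\e^{-t^2/(2v)}$.

The corresponding results for the lower tail are weaker, and they all involve
the size of the increments $f-\inf_kf$. If these are at most $1$, then
\cite[Theorem 18]{Maurer2012} gives the Poissonian bound
\begin{equation}\label{old}
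\Pr\{Ef-f>t\}\le\exp\bigl(t-(v+t)\ln(1+t/v)\bigr).
\end{equation}
From $Df\le1$ alone this yields an exponent of order $t\ln t$ instead of
$t^2$. A bound on the increments is also assumed in the lower tail estimates
for self-bounding functions in \cite[Theorem 19]{Maurer2012}, in their
refinement by Boucheron \textit{et al.} \cite{BLM2009} and in the recent work
of Crowley and Esnaola \cite{CE2025}. Moments show the same asymmetry.
Boucheron, Bousquet, Lugosi and Massart \cite[Theorems 3 and 4]{BBLM2005}
proved for $q\ge2$ that
\begin{align}
\|(f-Ef)_+\|_q&\le\sqrt{1.271\,q}\;\bigl\|\sqrt{Df}\bigr\|_q,\label{upper}\\
\|(Ef-f)_+\|_q&\le\sqrt{2.42}\,\max\Bigl\{\sqrt q\,\bigl\|\sqrt{Df}\bigr\|_q,\;
q\,\Bigl\|\max_k\Bigl(f-\inf_kf\Bigr)\Bigr\|_q\Bigr\}.\label{lowerold}
\end{align}
To our knowledge these are the best available results in terms of $Df$.

The purpose of this paper is to show that no control of the increments is
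needed. We prove that
\begin{equation}\label{headline}
Df\le v\quad\Longrightarrow\quad\Pr\{Ef-f\ge t\}\le\e^{-t^2/(4v)},
\end{equation}
where $4$ cannot be replaced by a smaller number, and that the second term in
the maximum in (\ref{lowerold}) can be deleted at the price of an absolute
constant.

The proof of (\ref{headline}) uses the thermodynamic formalism of
\cite{Maurer2012} and has three steps.

The first step (Lemma \ref{entropy}) bounds the entropy of a system whose
energy has small increments.

The second step (Theorem \ref{moving}) is a version of the Herbst argument in
which the energy function changes together with the temperature. It is modelled
on the hypercontractivity of Hamilton--Jacobi equations, discovered by Bobkov,
Gentil and Ledoux \cite{BGL2001}. Shu \cite{Shu2015} has given a version of
that theory on graphs, based on a weak infimum convolution.

The third step (Lemma \ref{regular}) supplies the changing energy function. A
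supremum convolution with the Hamming distance makes the increments small, and
the amount by which it raises $f$ is paid for by a decrease of $Df$.

Together they give a bound on the Laplace transform (Theorem \ref{main}) which
covers the condition $Df\le af+b$ and takes advantage of small increments or
large atoms when these are present. It contains the lower tail bound of
\cite{BLM2009}. For constant bounds on $Df$ it is optimal for every value of
the parameters.

The moment inequality (Theorem \ref{moments}) needs a different argument,
because a supremum convolution may evaluate $Df$ at very unlikely points. We
resample the coordinates at a slowly increasing rate instead, and reduce the
lower tail to a sequence of upper tail estimates.

The next section contains the first two steps. Sections \ref{sec:tail} and
\ref{sec:moments} are devoted to the lower tail and to moments. We then give
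applications to decoupling and to separately convex functions, and end with a
table of notation.

\section{Entropy and free energy}

Let $\Omega=\prod_{k=1}^n\Omega_k$ carry a product probability measure
$\mu=\bigotimes_k\mu_k$ with expectation $E$, and let $f$ be a bounded function
on $\Omega$. We write $x_{z,k}$ for the point $x$ with its $k$th coordinate
replaced by $z$, so that $(\inf_kf)(x)=\inf_zf(x_{z,k})$. We assume that $f$
and the $\inf_kf$ are measurable.

Throughout, $p\in[0,1/2]$ is a number such that
\[
\mu_k\{z\}\ge p\qquad\text{for all $k$ and all $z\in\Omega_k$}.
\]
The value $p=0$ is always admissible, and it is the main case.

In the proofs we take the $\Omega_k$ to be finite, with points of positive
mass. For $p>0$ this is automatic, and for $p=0$ it loses no generality.
Indeed, draw $m$ independent points from each $\mu_k$ and restrict $f$ to the
resulting grid, indexed by $\{1,\dots,m\}^n$ with the uniform measure. The
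restriction does not increase $f-\inf_kf$. The grid average of a bounded
function $g$ has mean $Eg$ and variance $O(1/m)$, so our inequalities pass to
the limit $m\to\infty$.

\subsection{Thermodynamic functions}

For a function $g$ and $\beta>0$, the thermal expectation, the free energy and
the entropy are
\[
E_{\beta g}[\,\cdot\,]=\frac{E[\,\cdot\;\e^{\beta g}]}{E[\e^{\beta g}]},\qquad
A_g(\beta)=\frac1\beta\ln E[\e^{\beta g}],\qquad
S_g(\beta)=\beta E_{\beta g}[g]-\ln E[\e^{\beta g}].
\]
Differentiation gives $A_g'(\beta)=S_g(\beta)/\beta^2$, and $A_g(\beta)\to Eg$
as $\beta\to0$. Integrating only over the $k$th variable defines the
conditional quantities $E_{k,\beta g}$ and $S_{k,g}$. We have
$E_{\beta g}E_{k,\beta g}=E_{\beta g}$, and entropy is subadditive
\cite[Theorem 6]{Maurer2012}:
\begin{equation}\label{subadd}
S_g(\beta)\le E_{\beta g}\Bigl[\sum_kS_{k,g}(\beta)\Bigr].
\end{equation}

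\subsection{Systems with small increments}

Let $\psi(t)=\e^t-t-1$. For $r\ge0$ define
\[
\ell(r)=-\frac1p\ln\bigl(1-p+p\e^{-r}\bigr),\qquad
K(r)=\frac{\ell(r)}{\ell'(r)}-r.
\]
For $p=0$ we take the limit $\ell(r)=1-\e^{-r}$, and then $K=\psi$. We also put
\[
\kappa_p=\frac1{\ell(\infty)}=\frac{p}{\ln(1/(1-p))},\qquad\kappa_0=1.
\]
Note that $\ell(0)=0$, $\ell'(0)=1$ and $\ell''=-\ell'(1-p\ell')<0$. Thus
$\ell$ is increasing and strictly concave, and $K(r)>0$ for $r>0$.

\begin{lemma}\label{monotone}
The function $r\mapsto K(r)/r^2$ is non-decreasing.
\end{lemma}

\begin{proof}
From $\ell(r)-r\ell'(r)=-\int_0^rt\ell''(t)\,\dd t$ we get
\[
\frac{K(r)}{r^2}=\int_0^1u\,\bigl(1-p\ell'(ru)\bigr)\,
\frac{\ell'(ru)}{\ell'(r)}\,\dd u.
\]
The factor $1-p\ell'(ru)$ is positive and non-decreasing in $r$. The quotient
has logarithmic derivative $(1-p\ell'(r))-u(1-p\ell'(ru))\ge0$.
\end{proof}

For $p=0$ the next lemma is \cite[Lemma 17]{Maurer2012}.

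\begin{lemma}\label{entropy}
If $w-\inf_kw\le\eta$ for all $k$, where $\eta>0$, then for $\gamma>0$
\[
S_{-w}(\gamma)\le\eta^{-2}K(\gamma\eta)\,E_{-\gamma w}[Dw].
\]
\end{lemma}

\begin{proof}
By (\ref{subadd}) it suffices to treat one variable. Let $h=w-\inf w$, which we
may assume not to vanish identically. By Lemma \ref{monotone} we may take
$\eta=\max h$, and by scaling $\eta=1$. Then $\mu\{h=1\}\ge p$, and with
$r=\gamma$ and $K=K(r)$ we have to show $S_{-h}(r)\le KE_{-rh}[h^2]$.

Put $Z=E[\e^{-rh}]$ and $\lambda=p\ell(r)\in[0,\ln2)$. The inequality
$\ln t\le t-1$ gives $-Z\ln Z\le(\lambda-1)Z+\e^{-\lambda}$, so
\[
Z\bigl(S_{-h}(r)-KE_{-rh}[h^2]\bigr)\le E[\Phi(h)],\qquad
\Phi(u)=\e^{-ru}(\lambda-1-ru-Ku^2)+\e^{-\lambda}.
\]
Since $\ell'(r)=\e^{\lambda-r}$, we have
\[
\Phi(0)=\psi(-\lambda)\ge0,\qquad
\Phi(1)=\e^{-r}(\lambda-1)+\e^{-\lambda}(1-\ell(r)).
\]
If $p=0$, both numbers vanish. For every $p$, the identity
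$\e^{-\lambda}=1-p+p\e^{-r}$ gives $(1-p)\Phi(0)+p\Phi(1)=0$. In particular
$\Phi(1)\le\Phi(0)$.

For $0<u\le1$, the inequality $\Phi(u)\le\Phi(0)$ is equivalent to
\[
(1-\lambda)\frac{\psi(ru)}{u^2}-\frac{\lambda r}{u}\le K.
\]
The left side increases with $u$, and the inequality holds at $u=1$. Hence
$\Phi\le\Phi(0)$ on $[0,1]$, and $E[\Phi(h)]\le(1-p)\Phi(0)+p\Phi(1)=0$.
\end{proof}

\subsection{The Herbst argument for a moving Hamiltonian}

The factor $K(\gamma\eta)$ grows exponentially at low temperatures, which is
the reason for the Poissonian form of (\ref{old}). We compensate for this
growth by letting the energy move.

\begin{theorem}\label{moving}
Let $0<\delta<\infty$, and let $w_\tau$, $\tau\ge1/\delta$, be functions on
$\Omega$ which are continuous and piecewise continuously differentiable in
$\tau$. Suppose that
\[
w_\tau-\inf_kw_\tau\le1/\tau\quad\text{for all $k$},\qquad
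\partial_\tau w_\tau+Dw_\tau\le0,
\]
the latter at all points of differentiability. Then for $\beta>0$
\[
\ln E\bigl[\e^{-\beta w_{1/\delta}}\bigr]\le-\beta E[w_c],
\qquad\text{where }c=\frac{\beta}{\ell(\beta\delta)}.
\]
\end{theorem}

\begin{proof}
For $0<r\le\beta\delta$ let $\gamma(r)=c\ell(r)$ and $\tau(r)=\gamma(r)/r$.
Then
\[
\gamma'>0,\qquad\tau'=-\gamma'K(r)/r^2<0.
\]
At $r=\beta\delta$ we have $(\gamma,\tau)=(\beta,1/\delta)$, and
$(\gamma,\tau)\to(0,c)$ as $r\to0$. Write $w=w_{\tau(r)}$ and consider the free
energy $F(r)=A_{-w}(\gamma(r))$. By Lemma \ref{entropy} with $\eta=1/\tau$,
\begin{align*}
F'(r)&=\gamma'\,\frac{S_{-w}(\gamma)}{\gamma^2}
-\tau'E_{-\gamma w}[\partial_\tau w]\\
&\le\gamma'\,\frac{K(r)}{r^2}E_{-\gamma w}[Dw]
-\tau'E_{-\gamma w}[\partial_\tau w]
=-\tau'E_{-\gamma w}[Dw+\partial_\tau w]\le0.
\end{align*}
Therefore $F(\beta\delta)\le F(0+)=-E[w_c]$.
\end{proof}

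\section{The lower tail}\label{sec:tail}

\subsection{Regularizing the energy}

Let $d(x,y)$ be the number of coordinates in which $x$ and $y$ differ.

\begin{lemma}\label{regular}
For a function $g$ and $\tau>0$ let
$w(x)=\max_y\bigl(g(y)-d(x,y)/\tau\bigr)$. Then $w\ge g$ and
$w-\inf_kw\le1/\tau$ for all $k$. If $y$ attains the maximum for $x$, then
\[
Dw(x)\le Dg(y)-\frac{d(x,y)}{\tau^2}.
\]
\end{lemma}

\begin{proof}
Only the last assertion needs proof. Suppose first that $x_k=y_k$. For every
$z$ we have $d(x_{z,k},y_{z,k})=d(x,y)$, so
$w(x_{z,k})\ge w(x)-g(y)+g(y_{z,k})$. Thus
\[
\Bigl(w-\inf_kw\Bigr)(x)\le\Bigl(g-\inf_kg\Bigr)(y).
\]
Now suppose that $x_k\ne y_k$. Then $d(x_{z,k},y)\le d(x,y)$ for every $z$, so
$(w-\inf_kw)(x)=0$. Moreover, the point $y_{x_k,k}$ is one step closer to $x$
than the maximizer $y$, which forces $g(y)-g(y_{x_k,k})\ge1/\tau$. Each of
these $d(x,y)$ coordinates therefore contributes nothing to $Dw(x)$ and at
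least $\tau^{-2}$ to $Dg(y)$.
\end{proof}

The term $d(x,y)/\tau^2$ is exactly the rate at which $w(x)$ grows with $\tau$.
This leads to our main bound.

\begin{theorem}\label{main}
Let $a,b\ge0$ and $0<\delta\le\infty$. Suppose that $Df\le af+b$ and
$f-\inf_kf\le\delta$ for all $k$. Then for $\beta>0$
\begin{equation}\label{laplace}
\ln E\bigl[\e^{\beta(Ef-f)}\bigr]\le(aEf+b)\,\frac{\beta\theta}{1+a\theta},
\qquad\text{where }\theta=\frac{\beta}{\ell(\beta\delta)}-\frac1\delta.
\end{equation}
For $\delta=\infty$ there is no condition on the increments, and
$\theta=\kappa_p\beta$.
\end{theorem}

\begin{proof}
Since $f$ is bounded, the case $\delta=\infty$ follows by taking a limit. So
let $\delta<\infty$. For $\tau=1/\delta+s$ with $s\ge0$ define
\[
g_\tau=\frac{f-bs}{1+as},\qquad
w_\tau(x)=\max_y\Bigl(g_\tau(y)-\frac{d(x,y)}{\tau}\Bigr).
\]
We have $w_{1/\delta}=f$, because $f(y)-f(x)\le\delta d(x,y)$. By hypothesis,
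\[
\partial_\tau g_\tau=-\frac{af+b}{(1+as)^2}\le-Dg_\tau.
\]
As a function of $\tau$, $w_\tau(x)$ is the maximum of finitely many rational
functions. Away from finitely many values of $\tau$, a maximizer $y$ can
therefore be chosen locally constant, and Lemma \ref{regular} gives
\[
\partial_\tau w_\tau(x)=\partial_\tau g_\tau(y)+\frac{d(x,y)}{\tau^2}
\le-Dg_\tau(y)+\frac{d(x,y)}{\tau^2}\le-Dw_\tau(x).
\]
So Theorem \ref{moving} applies, with $c=1/\delta+\theta$. Since
$w_c\ge g_c$,
\[
\ln E[\e^{-\beta f}]\le-\beta E[g_c]=-\beta\,\frac{Ef-b\theta}{1+a\theta}.
\]
Adding $\beta Ef$ completes the proof.
\end{proof}

To compare with earlier work, take $p=0$ and $\delta=1$. The proof of
\cite[Theorem 19]{Maurer2012} gives (\ref{laplace}) with $\psi(\beta)/\beta$,
which grows exponentially, in place of $\theta$. Our value is
\begin{equation}\label{theta}
\theta=\frac\beta2+\frac\beta2\coth\frac\beta2-1
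\le\min\Bigl\{\beta,\ \frac\beta2+\frac{\beta^2}{12}\Bigr\}.
\end{equation}
The second bound implies $1/\theta\ge2/\beta-1/3$, and so
$\beta\theta/(1+a\theta)\le\beta^2/(2+(a-1/3)\beta)$ whenever the last
denominator is positive. This recovers the lower tail bound of \cite{BLM2009},
including its condition $a\ge1/3$ for sub-Gaussian behavior.

\subsection{Functions with unrestricted increments}

\begin{theorem}\label{tail}
Suppose that $Df\le af+b$ with $a,b\ge0$, and that $V=aEf+b>0$. If $t>0$ and
$at\le V$, then
\[
\Pr\{Ef-f\ge t\}\le
\exp\biggl(\frac{-t^2}{\kappa_p(\sqrt V+\sqrt{V-at})^2}\biggr)
\le\exp\biggl(\frac{-t^2}{4\kappa_pV}\biggr).
\]
If $at>V$, the probability is zero. In particular, on every product space,
\[
\Pr\{Ef-f\ge t\}\le\exp\biggl(\frac{-t^2}{4\|Df\|_\infty}\biggr).
\]
\end{theorem}

\begin{proof}
The case $at>V$ follows from $af+b\ge0$. Otherwise we use Theorem \ref{main}
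with $\delta=\infty$. By Markov's inequality, for every
$\theta=\kappa_p\beta>0$,
\[
\kappa_p\ln\Pr\{Ef-f\ge t\}\le\frac{V\theta^2}{1+a\theta}-\theta t.
\]
Let $W=V-at$. If $W>0$, choose $\theta=t/(\sqrt W(\sqrt V+\sqrt W))$. Then
$1+a\theta=\sqrt{V/W}$, and the right side equals $-t^2/(\sqrt V+\sqrt W)^2$.
If $W=0$, let $\theta\to\infty$.
\end{proof}

Two special cases are worth recording. On the discrete cube with the uniform
measure we can take $p=1/2$, and $Df\le v$ implies
$\Pr\{Ef-f\ge t\}\le2^{-t^2/(2v)}$. On any product space, $Df\le af$ with
$a>0$ implies
\[
\Pr\bigl\{\sqrt f\le\sqrt{Ef}-t\bigr\}\le\e^{-t^2/a}\qquad(t>0).
\]

\subsection{Optimality}

Let $0<p\le1/2$, let $\mu$ be the Bernoulli$(p)$ product measure on
$\{0,1\}^n$, and let $N$ be the number of ones. The function
$f=\sum_{i=1}^Ni^{-1/2}$ satisfies $Df\le1$, and $Ef\sim2\sqrt{np}$ as
$n\to\infty$. With $t=Ef$ we find
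\[
\Pr\{Ef-f\ge t\}=(1-p)^n=\exp\Bigl(-(1+o(1))\frac{t^2}{4\kappa_p}\Bigr).
\]
So the constant $4\kappa_p$ in Theorem \ref{tail} is optimal, even if a
constant factor is allowed in front of the exponential. Letting $p\to0$ shows
the same for the constant $4$ in (\ref{headline}). The two tails thus really
have different constants.

A modification of this example shows much more.

\begin{proposition}\label{optimal}
Fix $\beta>0$, $p\in[0,1/2]$, $0<\delta\le\infty$ and a finite $a$ with
$0\le a\le\delta$. Then the factor $\beta\theta/(1+a\theta)$ in
(\ref{laplace}) cannot be replaced by any smaller number.
\end{proposition}

\begin{proof}
By continuity of $\theta$ in $p$ and $\delta$ we may assume $p>0$ and
$\delta<\infty$. Define
\[
\phi(u)=\min\bigl\{\delta,\ a+(1-a/\delta)u^{-1/2}\bigr\},\qquad
\Gamma(u)=\int_0^u\phi(t)\,\dd t.
\]
The function $\phi$ is non-increasing and equals $\delta$ for
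$u\le\delta^{-2}$. For $u=(1/\delta+s)^2$ with $s\ge0$ we have
\[
u\phi(u)^2=(1+as)^2,\qquad\Gamma(u)=1/\delta+2s+as^2.
\]
In both ranges, $u\phi(u)^2\le a\Gamma(u)+1-a/\delta$.

With $\mu$ and $N$ as above, put $c=1/\delta+\theta$, $m=np/c^2$ and
$f=\sum_{i=1}^N\phi(i/m)$. The increments of $f$ are at most $\delta$, and
$m\Gamma(N/m)-\delta\le f\le m\Gamma(N/m)\le\delta N$. Hence
\[
Df=N\phi(N/m)^2\le af+b,\qquad b=m(1-a/\delta)+a\delta.
\]
As $n\to\infty$ we have $N/m\to c^2$ in $L_1$, so
$Ef/m\to1/\delta+2\theta+a\theta^2$ and $(aEf+b)/m\to(1+a\theta)^2$. Also
\[
\ln E[\e^{-\beta f}]\ge\ln E[\e^{-\beta\delta N}]=-np\,\ell(\beta\delta)
=-m\beta c.
\]
It follows that
$\liminf m^{-1}\ln E[\e^{\beta(Ef-f)}]\ge\beta\theta(1+a\theta)$, which matches
(\ref{laplace}).
\end{proof}

For $p=0$ and $\delta=1$, (\ref{theta}) gives
$\beta\theta/(1+a\theta)=\beta^2/2+(1-3a)\beta^3/12+O(\beta^4)$. So the
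condition $a\ge1/3$ is necessary for the bound $(aEf+b)\beta^2/2$ to hold in
general. The proposition covers all cases with $a=0$ or $\delta=\infty$. We do
not know the optimal bound when $a>\delta$.

\section{Moments of the variance proxy}\label{sec:moments}

We now drop all uniform bounds on $Df$. Write $h_k=f-\inf_kf$ and
$G=\sqrt{Df}$. Until Theorem \ref{moments} we fix $q\ge2$ and assume
$\|G\|_q=1$.

We will use the following fact several times. If $\Pr\{W\ge u\}\le\e^{q-u}$ for
all $u$, for example if $E[\e^W]\le\e^q$, then
\begin{equation}\label{tailmoment}
\|W_+\|_q\le2q.
\end{equation}
Indeed, $W-q$ is stochastically dominated by a standard exponential variable,
whose $q$-norm is at most $q$.

\subsection{Resampling}

For $s\in\mathbb R$ put $\epsilon=1/(1+\e^s)$. Let $X$ and $X'$ have law $\mu$,
let $\xi_1,\dots,\xi_n$ be Bernoulli$(\epsilon)$ variables, and let all of
these be independent. Define $Y_k=X_k'$ if $\xi_k=1$ and $Y_k=X_k$ otherwise,
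and set
\[
P_sf(X)=E[f(Y)\mid X].
\]
Then $P_sf\to f$ as $s\to\infty$ and $P_sf\to Ef$ as $s\to-\infty$. Given
$\xi$, the point $Y$ has law $\mu$. Therefore \emph{$Y$ and $\xi$ are
independent}. In this section $h_k$ and $G$ are evaluated at $Y$.

The next lemma is a form of the Margulis--Russo formula. Its use together with
the independence of $Y$ and $\xi$ follows the approach of Ivanisvili, van
Handel and Volberg \cite{IvHV2020} on the discrete cube.

\begin{lemma}\label{derivative}
Let $\varphi$ and $\varphi_1,\dots,\varphi_n$ be functions of $(x,y)$ such that
$\varphi_k$ does not depend on $y_k$. Then
\[
-\frac{\dd}{\dd s}E[\varphi(X,Y)\mid X]
=E\Bigl[\sum_k(\xi_k-\epsilon)(\varphi-\varphi_k)(X,Y)\Bigm|X\Bigr].
\]
\end{lemma}

\begin{proof}
Since $\dd\epsilon/\dd s=-\epsilon(1-\epsilon)$, the logarithmic derivative of
the weight $\prod_k\epsilon^{\xi_k}(1-\epsilon)^{1-\xi_k}$ is
$-\sum_k(\xi_k-\epsilon)$. The terms containing $\varphi_k$ contribute nothing,
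because $\xi_k$ is independent of $(X,\varphi_k(X,Y))$.
\end{proof}

In particular,
\begin{equation}\label{heat}
-\frac{\dd}{\dd s}P_sf(X)=E\Bigl[\sum_k(\xi_k-\epsilon)h_k\Bigm|X\Bigr].
\end{equation}
Integrating the norm of the right side over all $s$ would lose a factor of
order $\sqrt q$. We use (\ref{heat}) in this way only for $s$ bounded above.

\subsection{Heavy and light coordinates}

Let $s\ge2$ and $\eta^2=\e^{-s/2}/q$. Call $k$ \emph{heavy} if $h_k>\eta G$,
and \emph{light} otherwise. This depends only on $Y$. Define
\[
M=\sum_{k\text{ heavy}}\xi_k,\qquad
B=\sum_{k\text{ light}}\xi_kh_k^2+\epsilon G^2.
\]
List the light coordinates in order of increasing $h_k$, breaking ties by
index. Let $R\ge0$ be the largest partial sum, the empty one included, of the
terms $(\xi_k-\epsilon)h_k$ in this order.

\begin{lemma}\label{heavy}
For $s\ge2$,
\[
E[\e^{sM/2}\mid Y]\le\e^q,\qquad\|R\|_q\le2\sqrt q\,\e^{-s/4},\qquad
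\|\sqrt B\|_q\le2\e^{-s/4}.
\]
\end{lemma}

\begin{proof}
We condition on $Y$ and may assume $G>0$. Note that $\epsilon\le\e^{-s}$. There
are at most $\eta^{-2}=q\e^{s/2}$ heavy coordinates, so
$E[\e^{sM/2}\mid Y]\le\exp(\epsilon\e^{s/2}\eta^{-2})\le\e^q$.

For light $k$ put $u_k=h_k/(\eta G)\in[0,1]$. Then
$\epsilon\sum u_k^2\le\epsilon\eta^{-2}\le q\e^{-s/2}$. We have
$E[\e^{(\xi_k-\epsilon)u_k}\mid Y]\le\e^{\epsilon\psi(u_k)}\le\e^{\epsilon u_k^2}$.
Doob's maximal inequality therefore gives
$\Pr\{R/(\eta G)\ge u\mid Y\}\le\e^{q-u}$. By (\ref{tailmoment}), the
conditional $q$-norm of $R$ is at most $2q\eta G=2\sqrt q\,\e^{-s/4}G$.

Similarly,
$E[\exp(\sum\xi_ku_k^2)\mid Y]\le\exp((\e-1)q\e^{-s/2})\le\e^q$. So the
conditional $q$-norm of $B$ is at most
$(2q\eta^2+\epsilon)G^2\le3\e^{-s/2}G^2$, and that of $\sqrt B$ is at most
$2\e^{-s/4}G$. It remains to integrate over $Y$.
\end{proof}

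\subsection{Upward fluctuations}

When few coordinates are resampled, the upper tail estimate (\ref{upper}) can
be improved. We adapt the moment recursion of \cite{BBLM2005}. It rests on the
subadditivity theorem of Lata{\l}a and Oleszkiewicz \cite{LO2000}, see also
\cite[Section 3.1]{BBLM2005}: if $W\ge0$ is a function of independent
variables, $E_k$ denotes integration over the $k$th of them and $1<\nu\le2$,
then
\begin{equation}\label{LO}
E[W^\nu]-(EW)^\nu\le\sum_kE\bigl[E_k[W^\nu]-(E_kW)^\nu\bigr].
\end{equation}

\begin{lemma}\label{upward}
For $s\ge2$ we have $\|(f(Y)-P_sf(X))_+\|_q\le14\sqrt q\,s^{-1/6}$.
\end{lemma}

\begin{proof}
Until the last step, all expectations and norms are conditional on $X$. Then
$F=f(Y)$ is a function of the independent pairs $(\xi_k,X_k')$. Let
$\Delta=(F-EF)_+$. Let $F_k'$ and $\Delta_k'$ be the values obtained when the
$k$th pair is replaced by an independent copy, whose first component we call
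$\xi_k'$. Both $F-F_k'$ and $\Delta-\Delta_k'$ are at most $h_k$, and both
vanish if $\xi_k=\xi_k'=0$.

Write $x_r=\|\Delta\|_r$. For $2\le r\le q$ we apply (\ref{LO}) with
$W=\Delta^{r-1}$ and $\nu=r/(r-1)$. Jensen's inequality gives
$(E_kW)^\nu\ge E_k[W]E_k[\Delta]$, so the $k$th term is bounded by the expected
conditional covariance of $W$ and $\Delta$. Hence
\begin{align*}
x_r^r-x_{r-1}^r
&\le\sum_kE\bigl[\bigl(\Delta^{r-1}-(\Delta_k')^{r-1}\bigr)_+
(\Delta-\Delta_k')\bigr]\\
&\le\sum_kE\bigl[(\xi_k+\epsilon)\,h_k
\min\{\Delta^{r-1},\,r\Delta^{r-2}h_k\}\bigr].
\end{align*}
In the terms with a factor $\xi_k$ and $k$ heavy, we bound the minimum by the
geometric mean. In all other terms we use its second entry. By H\"older's
inequality, $\sum_{k\text{ heavy}}\xi_kh_k^{3/2}\le H^{3/2}$, where
$H=M^{1/6}G$. With $\alpha=\|H\|_q$ and $\rho=\|\sqrt B\|_q$, another
application of H\"older's inequality gives
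\begin{equation}\label{recursion}
x_r^r\le x_{r-1}^r+\sqrt r\,\alpha^{3/2}x_r^{r-3/2}+r\rho^2x_r^{r-2}.
\end{equation}
The Efron--Stein inequality gives
\[
x_2^2\le\sum_kE[(F-F_k')_+^2]\le\sum_kE[(\xi_k+\epsilon)h_k^2]
\le E[H^2+B]\le\alpha^2+\rho^2.
\]

Let $\Lambda=4(\alpha+q^{1/6}\rho)$. If $\Lambda=0$, then $\Delta=0$. Otherwise
we show by induction that $x_r\le\Lambda r^{1/3}$ for all $r\in[1,q]$ with
$q-r$ an integer. For $r\le2$ this follows from $x_r\le x_2$. If it held at
$r-1$ and failed at $r$, then dividing (\ref{recursion}) by $x_r^r$ would give
\[
1\le\Bigl(1-\frac1r\Bigr)^{r/3}+\Bigl(\frac\alpha\Lambda\Bigr)^{3/2}
+\frac{r^{1/3}\rho^2}{\Lambda^2}\le\e^{-1/3}+\frac18+\frac1{16}<1.
\]
Thus $x_q\le4q^{1/3}\alpha+4\sqrt q\,\rho$.

We now take the $q$-norm over $X$. By Lemma \ref{heavy} and (\ref{tailmoment}),
$E[M^q\mid Y]\le(4q/s)^q$, so the unconditional norm of $H$ is at most
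$(4q/s)^{1/6}$. This yields the bound
\[
4q^{1/3}(4q/s)^{1/6}+8\sqrt q\,\e^{-s/4}\le14\sqrt q\,s^{-1/6}.\qedhere
\]
\end{proof}

\subsection{Increasing the resampling rate}

The next lemma says that the excess of $f(Y)$ over any given function of $X$
grows slowly with the resampling rate. The reason is that a single coordinate
can affect the $q$th power of the excess only as much as an increment of
relative size $1/q$, and few heavy coordinates are resampled.

\begin{lemma}\label{growth}
Let $g$ be any function on $\Omega$, and let $U(s)=\|(f(Y)-g(X))_+\|_q$. For
$s_0\ge2$ and $L>0$,
\[
U(s_0)\le2U(s_0+L)+4\sqrt q\,L\bigl(\e^{-s_0/4}+\e^{-s_0/(8L)}\bigr).
\]
\end{lemma}

\begin{proof}
The set of possible values of $(X,Y)$ does not depend on $s$. So $U$ either
vanishes identically or is positive and smooth, and we assume the latter. Let
$\Delta=(f(Y)-g(X))_+$. We apply Lemma \ref{derivative} with
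$\varphi=\Delta^q$ and $\varphi_k=(\inf_kf(Y)-g(X))_+^q=(\Delta-h_k)_+^q$. This
gives
\[
-\frac{\dd}{\dd s}U^q=qE[\Delta^{q-1}T],\qquad
T=\sum_k(\xi_k-\epsilon)\chi(h_k),\qquad
\chi(h)=\int_0^h\Bigl(1-\frac u\Delta\Bigr)_+^{q-1}\dd u,
\]
with $\chi=0$ when $\Delta=0$. By H\"older's inequality, $-U'\le\|T_+\|_q$.

The random function $\chi$ is concave and satisfies
$0\le\chi(h)\le\min\{h,\Delta/q\}$. Hence $\chi(h)/h$ is non-increasing with
values in $[0,1]$. Summation by parts shows that the light coordinates
contribute at most $R$ to $T$. The heavy coordinates contribute at most
\[
\min\Bigl\{\frac{M\Delta}{q},\ \sqrt M\,G\Bigr\}
\le\frac{\Delta}{2L}+\sqrt M\,G\,\mathbf 1_{\{M>q/(2L)\}}.
\]
We have $M^{q/2}\le(2q/(\e s))^{q/2}\e^{sM/4}$ and
$\mathbf 1_{\{M>q/(2L)\}}\le\e^{sM/4-sq/(8L)}$. So Lemma \ref{heavy} gives
\[
\bigl\|\sqrt M\,G\,\mathbf 1_{\{M>q/(2L)\}}\bigr\|_q
\le\sqrt{2\e q/s}\;\e^{-s/(8L)}\le2\sqrt q\,\e^{-s/(8L)}.
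\]
For $s\ge s_0$ we conclude that
\[
-U'(s)\le\frac{U(s)}{2L}+2\sqrt q\bigl(\e^{-s_0/4}+\e^{-s_0/(8L)}\bigr).
\]
The result follows from Gronwall's inequality on $[s_0,s_0+L]$, since
$\e^{1/2}<2$.
\end{proof}

\subsection{The moment inequality}

\begin{theorem}\label{moments}
There is an absolute constant $C$ such that, on every product space and for all
$q\ge1$,
\[
\|f-Ef\|_q\le C\sqrt q\,\bigl\|\sqrt{Df}\bigr\|_q.
\]
\end{theorem}

\begin{proof}
If $G$ vanishes, then $f$ is constant, so we normalize $\|G\|_q=1$. For
$q\le2$, conditioning on $Y$ shows that the right side of (\ref{heat}) has
$q$-norm at most $\sqrt{\epsilon(1-\epsilon)}$. The integral of this over
$s\in\mathbb R$ is $\pi$. For $q\ge2$, in view of (\ref{upper}), it suffices to
bound $\|(Ef-f)_+\|_q$.

Let $s_i=i^7$ and write
\begin{equation}\label{telescope}
Ef-f=(Ef-P_{s_2}f)+\sum_{i\ge2}\bigl(P_{s_i}f-P_{s_{i+1}}f\bigr).
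\end{equation}
For the first term let $T=\sum_k(\xi_k-\epsilon)h_k$. For $u\ge0$ we have
\[
\ln E[\e^{u(\xi_k-\epsilon)}]\le(1-\epsilon)\psi(-u)\le(1-\epsilon)u^2/2.
\]
Where $G>0$, we can therefore apply (\ref{tailmoment}) conditionally on $Y$ to
$\sqrt{q/(1-\epsilon)}\,T/G$. This gives $\|T_+\|_q\le2\sqrt{q(1-\epsilon)}$.
As $1-\epsilon\le\min\{1,\e^s\}$, integration of (\ref{heat}) yields
\[
\|(Ef-P_{s_2}f)_+\|_q\le2\sqrt q\,(2+s_2).
\]

For the $i$th term of the series we use Lemma \ref{growth} with
$g=P_{s_{i+1}}f$, $s_0=s_i$ and $L=s_{i+1}-s_i\le80i^6$. By Jensen's
inequality, and by Lemma \ref{upward} at $s_{i+1}$,
\[
\bigl\|(P_{s_i}f-P_{s_{i+1}}f)_+\bigr\|_q\le U(s_i)
\le\sqrt q\,\Bigl(28\,i^{-7/6}+320\,i^6\bigl(\e^{-i^7/4}+\e^{-i/640}\bigr)\Bigr).
\]
These bounds are summable in $i$, and (\ref{telescope}) completes the proof.
\end{proof}

Normalized sums of independent signs show that the order $\sqrt q$ is optimal.
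We have not tried to optimize $C$, and we do not know its best value.

The infimum in the definition of $Df$ matters. In (\ref{upper}) one may, up to
a constant, replace $Df$ by the averaged quantity
$V^+(x)=\sum_k\int(f(x)-f(x_{z,k}))_+^2\,\dd\mu_k(z)$, see
\cite[Theorem 2]{BBLM2005}. This is impossible in Theorem \ref{moments} for any
$q>2$. If $f$ is a single Bernoulli variable with $\Pr\{f=0\}=u$ small, then
$V^+\le u$, whereas $\|(Ef-f)_+\|_q=(1-u)u^{1/q}$.

\section{Decoupling and separate convexity}

\subsection{Decoupling}

The decoupling method of \cite{BLM2003} and \cite[Section 6.2]{Maurer2012}
bounds the Laplace transform of $f$ by that of a variance proxy. With the proxy
$Df$, its use for the lower tail has required bounded increments. We can now
treat both tails in the same way.

\begin{theorem}\label{decoupling}
With the constant $C$ of Theorem \ref{moments}, for all $\beta\in\mathbb R$,
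\[
E\bigl[\e^{\beta(f-Ef)}\bigr]\le E\bigl[\e^{4C^2\beta^2Df}\bigr].
\]
\end{theorem}

\begin{proof}
We have $\e^t\le1+t+2(\cosh t-1)$ and $(2m)!\ge m!\,m^m$. By Theorem
\ref{moments} with $q=2m$,
\[
E\bigl[\e^{\beta(f-Ef)}\bigr]
\le1+2\sum_{m\ge1}\frac{(2mC^2\beta^2)^mE[(Df)^m]}{(2m)!}
\le\sum_{m\ge0}\frac{(4C^2\beta^2)^mE[(Df)^m]}{m!}.\qedhere
\]
\end{proof}

\subsection{Separately convex functions}

Let the $\mu_k$ be supported in $[0,1]$, and let $f$ be differentiable on
$[0,1]^n$ and convex in each variable separately. Then
$f(x)-f(x_{z,k})\le(x_k-z)\partial_kf(x)\le|\partial_kf(x)|$, so
$Df\le|\nabla f|^2$. This observation underlies the upper tail bounds in
\cite{Ledoux1996} and \cite[Section 5.2]{Maurer2012}. Theorems \ref{tail} and
\ref{moments} give
\[
\Pr\{Ef-f\ge t\}\le\exp\biggl(\frac{-t^2}{4\|f\|_{\mathrm{Lip}}^2}\biggr),
\qquad\|f-Ef\|_q\le C\sqrt q\,\bigl\||\nabla f|\bigr\|_q.
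\]
A Gaussian lower tail for Lipschitz functions is classically obtained from
Talagrand's convex distance inequality \cite{Talagrand1995}, and that argument
uses joint convexity. We see that convexity in each variable is enough.

\section{A glossary of notation}

\begin{tabular}{@{}ll@{}}
$x_{z,k}$ & the point $x$ with $x_k$ replaced by $z$.\\[1pt]
$d(x,y)$ & Hamming distance.\\[1pt]
$h_k=f-\inf_kf$ & increment in the $k$th variable.\\[1pt]
$Df=\sum_kh_k^2$, $G=\sqrt{Df}$ & worst-case variance proxy and its root.\\[1pt]
$E_{\beta g}$, $A_g(\beta)$, $S_g(\beta)$ & thermal expectation, free energy, entropy.\\[1pt]
$p$ & lower bound on the point masses, possibly $0$.\\[1pt]
$\delta$ & upper bound on the increments, possibly $\infty$.\\[1pt]
$\psi(t)=\e^t-t-1$ & \\[1pt]
$\ell(r)=-p^{-1}\ln(1-p+p\e^{-r})$ & equal to $1-\e^{-r}$ for $p=0$.\\[1pt]
$K(r)=\ell(r)/\ell'(r)-r$ & equal to $\psi(r)$ for $p=0$.\\[1pt]
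$\kappa_p=1/\ell(\infty)$ & equal to $1$ for $p=0$.\\[1pt]
$w_\tau$ & moving energy function.\\[1pt]
$\epsilon=1/(1+\e^s)$, $\xi_k$ & resampling rate and resampling indicators.\\[1pt]
$P_sf(X)=E[f(Y)\mid X]$ & average over the resampled point $Y$.\\[1pt]
$M$ & number of resampled heavy coordinates.
\end{tabular}

\end{document}
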